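\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ET}{ET}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Real modules of arbitrary dimension]{Irreducible real modules of real Lie superalgebras in arbitrary dimension}
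\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the endomorphism division superalgebras of a large class of irreducible modules, of finite or infinite dimension, over an arbitrary finite dimensional real Lie superalgebra. The answer is a product of two elements of the Brauer--Wall monoid. One depends only on the annihilator, and the other comes from a module over a reductive subalgebra of the even part. For real infinitesimal character, the first factor is given by a signature and a parity.

The class contains all finite dimensional irreducible modules. For the real and quaternionic forms of $\g q(n)$ it contains every irreducible module, and we obtain a closed formula for every infinitesimal character. An example for $\g{osp}(1|2)$ shows that no such product formula holds without restriction.
\end{abstract}

\maketitle

\section{Introduction}

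An irreducible real module of a real Lie algebra has endomorphism algebra $\R$, $\C$ or $\qH$. In finite dimension, deciding which one occurs is a classical problem; see \cite{On,Ti}. For Harish-Chandra modules of reductive groups it has been studied by Cui, Januszewski and Hayashi \cite{Cui,Jan,Ha2}. For Lie superalgebras there are ten possibilities instead of three. Following \cite{SSS}, we call the one that occurs the \emph{endotype}.

The super case was treated by Hayashi \cite{Ha1} for quasi-reductive supergroups, and by Sahi, Salmasian and Serganova \cite{SSS} for a collection $\mathcal M$ of real Lie superalgebras that contains the simple ones. The latter result has two restrictions: the Lie superalgebra must lie in $\mathcal M$, and the module must be finite dimensional. The second is the more serious. Both papers read the endotype from a highest weight space, which a general irreducible module does not have. We know of no earlier general computation of endotypes for infinite dimensional supermodules.

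Over $\C$, the classification of irreducible supermodules has been reduced to the even part by Chen and Mazorchuk \cite{CM} in type I, and by Chen, Coulembier and Mazorchuk \cite{CCM} for classical Lie superalgebras with even part of type A. The underlying idea, of transporting information from category $\mathcal O$ by Harish-Chandra bimodules, goes back to \cite{BG,MiS,MS}. In this paper we show that the transport can be made compatible with real structures. This removes the first restriction entirely, and the second for large families of modules.

\subsection{Main results}
Let $\g g$ be a finite dimensional complex Lie superalgebra, and let $\tau$ be an antilinear involution with fixed points $\g g^\R$. Fix a connected reductive complex group $S$ whose Lie algebra $\g s$ is a $\tau$-stable subalgebra of $\g g_\ev$. We require that $\tau|_{\g s}$ and the action of $\g s$ on $\g g$ integrate to $S$, and that $\g g_\ev$ be the sum of $\g s$ and its solvable radical. One can always make the \emph{standard choice}: $\g s$ is a Levi factor of $\g g_\ev$ and $S$ is simply connected. Set $U:=U(\g s)$.

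\begin{dfn}\label{dfn:HC}
A \emph{Harish-Chandra (HC) $(\g g,\g s)$-bimodule} is a $(U(\g g),U)$-bimodule that is finitely generated on the right, is killed on the right by an ideal of finite codimension in the centre of $U$, and on which the adjoint action of $\g s$ integrates to $S$. Let $J$ be a primitive ideal of $U$.
\begin{itemize}
\item[(i)] An irreducible $\g g$-module $X$ has \emph{type $J$} if some irreducible HC $(\g g,\g s)$-bimodule has left annihilator $\Ann X$ and right annihilator $J$.
\item[(ii)] $J$ is \emph{thin} if there is only one irreducible HC $(\g s,\g s)$-bimodule, up to isomorphism and parity, whose two annihilators equal $J$.
\end{itemize}
\end{dfn}

Call $X$ \emph{$\g s$-finite} if $U(\g g)/\Ann X$ is a finitely generated $U$-module. This holds if $\dim X<\infty$, and for all $X$ if $\g g_\ev$ is reductive. Every $\g s$-finite $X$ has a type (Proposition~\ref{prp:types}).

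Our main result is Theorem~\ref{thm:main}. For thin $J$ with regular infinitesimal character, the irreducible modules of type $J$ are labelled $X(\nu,M)$, where $\nu$ is a highest weight and $M$ is an irreducible $\g s$-module with annihilator $J$. This part is close to \cite{CCM}. What is new is that, if $\tau(J)=J$, the endotypes satisfy
\begin{equation}\label{eq:intro}
\ET(X(\nu,M))=\beta(\nu)\bullet\ET(M)
\end{equation}
in the Brauer--Wall monoid. If the infinitesimal character of $J$ is given by a real weight $\mu$, and $\nu$ is real, then
\begin{equation}\label{eq:intro2}
\beta(\nu)=\big(q-p+4(\nu-\mu)(h)\big)_\R .
\end{equation}
Here $(p,q)$ is the signature of $\nu([x,y])$ on the odd part of an explicit solvable subalgebra, and $h$ is the sum of the coroots of a Kostant cascade.

Theorem~\ref{thm:range} shows that this determines the endotype of an $\g s$-finite module $X$, in terms of $\nu$ and $M$, in each of the following cases.
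\begin{itemize}
\item $\g g^\R$ is arbitrary and $\dim X<\infty$. Here $M$ is trivial.
\item $\g g^\R$ is arbitrary, and $X$ is integral with $U/\Ann_UX$ of the largest possible dimension.
\item $\g s^\R$ is a sum of algebras $\g{sl}_n(\R)$, $\g{sl}_n(\C)$, $\g{sl}_n(\qH)$, and $X$ is integral.
\item $\g s^\R$ is a sum of algebras $\g{su}(p,q)$, and $X$ comes from a Harish-Chandra module of the unitary groups with trivial infinitesimal character.
\item $S^\tau$ is a product of groups $\mathrm{GL}_n(\C)$, and $X$ is arbitrary.
\end{itemize}
If $S^\tau$ is any product of general linear groups over $\R,\C,\qH$, then \eqref{eq:intro} covers every self-conjugate $\g s$-finite module. Theorem~\ref{thm:Q} computes $\beta$ in all cases for the real and quaternionic forms of $\g q(n)$. For $\g q(n,\R)$, the real classes are $(-\sum_i\sgn\re\lambda_i)_\R$, where $\lambda$ is the highest weight.

One might hope that \eqref{eq:intro} holds for all irreducible modules. Example~\ref{ex:osp} shows that it can fail when $J$ is not thin. We do not compute endotypes in that case, nor in general when $X$ has no $\tau$-stable type. For non-real $\mu$ we give a closed formula for $\beta$ only for $\g q(n)$. As in the complex theory, the irreducible $\g s$-modules $M$ are taken as given.

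\section{Categorical generalities}\label{sec:cat}

Modules and ideals are $\Z_2$-graded, and irreducible modules are classified up to the parity change $\Pi$. We write $\Hom$ for the space of even and odd maps that commute with the action, without signs.

Let $R$ be a Noetherian complex superalgebra of countable dimension with an antilinear involution $\tau$, and let $X$ be an irreducible $R$-module. By Dixmier's form of Schur's Lemma, $\End(X)$ is $\C$ or $\mathrm Q(1)$. Hence \cite[Sec.~2]{SSS} applies to the category of finitely generated $R^\tau$-modules, and gives the following.

The irreducible $R^\tau$-modules correspond to the orbits of conjugation $X\mapsto\overline X$. The endotype $\ET(X)$ is the enriched endomorphism superalgebra of the real module corresponding to $X$. It is one of $k_\R$ ($k\in\Z_8$) or $k_\C$ ($k\in\Z_2$). The product $\bullet$ adds the indices, and its value has subscript $\C$ if either factor does.

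A \emph{$\tau$-map} is a nonzero homogeneous antilinear map $\phi$ with $\phi(rx)=\tau(r)\phi(x)$. We call $X$ \emph{self-conjugate} if it has a $\tau$-map $X\to X$. Then $\phi^2$ is a nonzero real scalar $c(\phi)$, whose sign depends only on the parity of $\phi$. If $X$ is not self-conjugate, then $\ET(X)$ is $0_\C$ or $1_\C$ according as $\End(X)$ is $\C$ or $\mathrm Q(1)$. Otherwise it is read from the signs of $c(\phi)$, a blank meaning that no such $\phi$ exists:
\[
\begin{array}{c|cccccccc}
\ET(X)&0_\R&1_\R&2_\R&3_\R&4_\R&5_\R&6_\R&7_\R\\ \hline
\phi\text{ even}&+&+& &-&-&-& &+\\
\phi\text{ odd}& &-&-&-& &+&+&+
\end{array}
\]
Thus reversing all signs multiplies the endotype by $4_\R$. Bimodules are modules over $U(\g g)\otimes U^{\rm op}$, so they too have endotypes.

We need a standard fact about Morita contexts.

\begin{lem}\label{lem:Morita}
Let $\left(\begin{smallmatrix}R_1&B\\ C&R_2\end{smallmatrix}\right)$ be a superalgebra, and let $N$ be an irreducible $R_2$-module not killed by $CB$. Then $B\otimes_{R_2}N$ has a unique irreducible quotient. This gives a bijection onto the irreducible $R_1$-modules not killed by $BC$, and it preserves endomorphism superalgebras.
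\end{lem}

\begin{proof}
Let $K$ be the set of $y\in B\otimes N$ such that $Cy=0$ in $N$. It is a proper submodule. If $y\notin K$ is homogeneous, then $Cy=N$, so $BCy=B\otimes N$. Hence $K$ is the unique maximal submodule, and the quotient $X$ is not killed by $BC$. The surjection $C\otimes X\to N$ shows that the symmetric construction is inverse to this one. Both are functorial for homogeneous isomorphisms.
\end{proof}

\section{Endotypes for solvable Lie superalgebras}

Let $\g l$ be a Lie superalgebra with $\g l_\ev$ solvable, and let $\tau$ be an antilinear involution of $\g l$. For $\nu\in(\g l_\ev/[\g l_\ev,\g l_\ev])^*$ set
\[
f_\nu(x,y):=\nu([x,y])\quad(x,y\in\g l_\od),\qquad
\bar\nu:=\overline{\nu\circ\tau}.
\]
We recall Sergeev's correction \cite[Sec.~1]{Se} of a theorem of Kac. There is a maximal $f_\nu$-isotropic subspace $\g p_\od$ that is stable under $\g l_\ev$. Set $\g p:=\g l_\ev\oplus\g p_\od$ and $\theta:=-\frac12\tr_{\g l_\od/\g p_\od}$. Then
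\[
V(\nu):=\mathrm{Ind}_{\g p}^{\g l}(\nu+\theta)
\]
is irreducible and, up to parity, independent of $\g p$. The map $\nu\mapsto V(\nu)$ is a bijection onto the finite dimensional irreducible modules, and $\End V(\nu)\cong\mathrm Q(1)$ exactly when $f_\nu$ has odd rank.

\begin{prp}\label{prp:solv}
The conjugate of $V(\nu)$ is $V(\bar\nu)$. If $\bar\nu=\nu$, then $\ET(V(\nu))=(q-p)_\R$, where $(p,q)$ is the signature of $f_\nu$ on $\g l_\od^{\,\tau}$.
\end{prp}

\begin{proof}
As an $\g l_\ev$-module, $V(\nu)$ has the same composition factors as $\bigwedge(\g l_\od/\g p_\od)\otimes(\nu+\theta)$. Hence $\nu$ is the trace on $V(\nu)$ divided by the dimension. This gives the first assertion.

Suppose $\bar\nu=\nu$. For $0\le t\le1$, let $\g l^t$ be $\g l$ with the bracket of two odd elements unchanged and all other brackets multiplied by $t$. Each instance of the Jacobi identity is homogeneous in $t$. So $\g l^t$ is a Lie superalgebra, with solvable even part and involution $\tau$. The form $f_\nu$ and the subspace $\g p$ serve for every $t$, with $\theta$ replaced by $t\theta$. By the PBW theorem, the modules $V^t:=V(\nu)$ of $\g l^t$ are realized on one space, with action polynomial in $t$.

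Each $V^t$ is self-conjugate, and $\dim\End V^t$ is constant. The $\tau$-maps of a given parity, together with $0$, form the kernel of a linear system that depends continuously on $t$. The dimensions of the two kernels are upper semicontinuous and have constant sum, so each is constant. Locally we can therefore choose $\tau$-maps $\phi_t$ continuously, and $c(\phi_t)$ cannot change sign. Thus $\ET(V^t)$ is constant. Finally, $V^0$ is an irreducible module for the Clifford algebra of $f_\nu$, whose endotype is $(q-p)_\R$ by \cite[Sec.~6.1]{SSS}.
\end{proof}

\section{Harish-Chandra bimodules and the reduction to $\g s$}

Fix a maximal torus $T\subseteq S$ with Lie algebra $\g t$ and character lattice $\Lambda$, and a positive system. Let $\Delta(\lambda)$ and $L_{\g s}(\lambda)$ be the Verma module and the irreducible module of $\g s$ with highest weight $\lambda$. We call $\mu$ \emph{regular dominant} if $\langle\mu+\rho,\alpha^\vee\rangle\notin\Z_{\le0}$ for all $\alpha>0$. We use the following facts from \cite[Ch.~6, 7, 10]{Ja}.

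\begin{itemize}
\item[(F1)] HC $(\g s,\g s)$-bimodules have finite length and are finitely generated on each side. Their two annihilators have the same associated variety.
\item[(F2)] A prime ideal of $U$ that has an infinitesimal character is primitive. A primitive ideal containing $\Ann\Delta(\lambda)$ equals $\Ann L_{\g s}(\lambda')$ for some $\lambda'\in\lambda+\Lambda$ (Duflo). Strictly larger primitive ideals have varieties of smaller dimension.
\item[(F3)] Let $\mu$ be regular dominant. Then $B\mapsto B\otimes_U\Delta(\mu)$ is an equivalence from the HC $(\g s,\g s)$-bimodules killed on the right by $\Ann\Delta(\mu)$ to the modules in category $\mathcal O$ with weights in $\mu+\Lambda$ \cite[Thm~5.9]{BG}.
\end{itemize}

The equivalence in (F3) commutes with tensoring by finite dimensional $S$-modules. A $\g g$-action on $B$ is a morphism $\g g\otimes B\to B$ subject to identities. So (F3) extends to $(\g g,\g s)$-bimodules and $\g g$-modules. It preserves left annihilators, since $B$ embeds in $\Hom_\C(\Delta(\mu),B\otimes_U\Delta(\mu))$.

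\subsection{Types and cells}
Let $B$ be an irreducible HC $(\g g,\g s)$-bimodule with annihilators $I$ and $J$. Both are prime (in the graded sense), so $J$ is primitive. Set $\cA:=U(\g g)/I$ and $A:=U/J$. Note that $KB=B=BK'$ for all nonzero ideals $K\subseteq\cA$ and $K'\subseteq A$. We write homomorphisms of left modules on the right.

\begin{lem}\label{lem:dual}
The spaces $B^*:=\Hom_\cA(B,\cA)$ and $\Hom_A(B,A)$ are nonzero. Let $B'$ be an irreducible HC $(\g g,\g s)$-bimodule with annihilators $I$ and $J'$. Then $H:=\Hom_\cA(B,B')$ is a nonzero HC $(\g s,\g s)$-bimodule, and each of its nonzero subbimodules has annihilators $J$ and $J'$.
\end{lem}

\begin{proof}
The nilradical of the Noetherian ring $\cA$ is stable under the parity automorphism, hence is graded, hence is zero. The torsion submodule of the left $\cA$-module $B$ is a graded subbimodule. It is not $B$: otherwise one regular element would kill a finite set of right generators, and hence all of $B$. So $B$ is finitely generated and torsion-free, and it embeds in a free module \cite[3.4.3]{MR}. Thus $B^*\ne0$. The same argument works on the right.

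Since $B'$ is faithful over $\cA$, some map $b\mapsto(bf)b'$ with $f\in B^*$ and $b'\in B'$ is nonzero. So $H\neq0$. Let $E$ be a finite dimensional $S$-submodule generating $B$ on the left. Restriction embeds $H$ in $E^*\otimes B'$, compatibly with the adjoint and right actions. So $H$ is an HC bimodule. If $H'\subseteq H$ is a nonzero subbimodule, then $BH'=B'$. This gives the last assertion.
\end{proof}

Write $J\sim J'$ if some irreducible HC $(\g s,\g s)$-bimodule has annihilators $J$ and $J'$. This is an equivalence relation, whose classes are called \emph{cells}. Call $X$ \emph{integral} if the infinitesimal characters of $\g s$ occurring in it are integral.

\begin{prp}\label{prp:types}
Let $X$ be an irreducible $\g g$-module.
\begin{itemize}
\item[(i)] If $\g g_\ev$ is reductive, then $X$ is $\g s$-finite.
\item[(ii)] If $X$ is $\g s$-finite, then its types form a cell.
\item[(iii)] If a cell has a member containing $\Ann\Delta(\lambda)$, then it has one containing $\Ann\Delta(\mu)$ for every regular dominant $\mu\in\lambda+\Lambda$.
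\end{itemize}
\end{prp}

\begin{proof}
Suppose that $\cA:=U(\g g)/\Ann X$ is generated as a left $U$-module by a finite dimensional graded $\ad\g s$-stable subspace $E$. Then $X$ is finitely generated over $U$, and so has an irreducible quotient $\pi:X\to M$. The map $x\mapsto(e\mapsto\pi(ex))$ embeds $X$ in $E^*\otimes M$. By Kostant's theorem \cite{Ko1}, an ideal of finite codimension in the centre of $U$ kills $X$.

If $\g g_\ev$ is reductive, this argument applies with $\g g_\ev$ in place of $\g s$. It shows that the centre of $\g g_\ev$ generates a finite dimensional subalgebra of $\cA$. Now (i) follows from the PBW theorem.

For (ii), we have shown that $\cA$ is an HC $(\g g,\g s)$-bimodule. An irreducible subbimodule $B_1$ is faithful on the left because $\cA$ is prime. So its right annihilator $J_1$ is a type of $X$. Any two types lie in one cell by Lemma~\ref{lem:dual}.

Conversely, let $N$ be an irreducible HC $(\g s,\g s)$-bimodule with annihilators $J_1$ and $J$. A nonzero map $B_1\to U/J_1$ of right modules induces a nonzero map $B_1\otimes_UN\to N$. So $B_1\otimes_UN$ has an irreducible quotient $B$. We have $KB=B=BK'$ for all nonzero ideals $K\subseteq\cA$ and $K'\subseteq U/J$. Thus $X$ has type $J$.

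Part (iii) follows by applying (F3) to the module $L_{\g s}(\lambda')$ of (F2).
\end{proof}

\subsection{Thin ideals}
In this subsection $J$ is thin and $A=U/J$. Being prime and of finite length as a bimodule, $A$ has a smallest nonzero ideal $\g a$, and $\g a^2=\g a$. The bimodule in Definition~\ref{dfn:HC}(ii) is $\g a$. By (F1) and (F2), every other irreducible HC $A$-bimodule is killed by $\g a$ on both sides.

Let $Q$ be the simple Artinian quotient ring of $A$. Its centre preserves $\g a$, so it is $\C$ by Schur's Lemma. For an HC $A$-bimodule $N$, set $N_Q:=N\otimes_AQ$.

As in the proof of Lemma~\ref{lem:dual}, the left and right torsion submodules of $N$ have nonzero annihilators. So each is the largest subbimodule with no composition factor $\g a$, and they coincide. Consequently, regular elements act injectively on the left of $N_Q$. They act bijectively, since $N_Q$ has finite length on the right. Thus $N_Q$ is a $Q$-bimodule, all of whose composition factors are $Q$. Moreover, $N_Q=0$ exactly when $\g aN=0$. The class of bimodules $N_Q$ is closed under subquotients and under $\otimes_Q$.

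The next lemma also follows from Losev's results \cite{Lo}. We give a direct proof, modelled on the vanishing of $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)$ in finite tensor categories of characteristic zero \cite{EO}.

\begin{lem}\label{lem:split}
Every $N_Q$ is a direct sum of copies of $Q$.
\end{lem}

\begin{proof}
Let $E$ be an irreducible $S$-submodule of $\g a$, and let $N'\subseteq N$ be the subbimodule generated by the $E$-isotypic component. Then $N/N'$ has no composition factor $\g a$, so $N'_Q=N_Q$. Also $N'$ is a sum of quotients of the HC bimodule $A\otimes_U(E\otimes U)\otimes_UA$. Hence there is an $\ell\geq1$, independent of $N$, such that $N_Q$ is a sum of subbimodules of length at most $\ell$.

If the lemma fails, our class contains a nonsplit extension $Y=Q\oplus Qt$. Here $tq=qt+\delta(q)$ for a derivation $\delta$ that is not inner. In the Ore extension $Q[t;\delta]$, the part of degree at most $\ell$ is a quotient of $Y^{\otimes\ell}$. So some subbimodule of length at most $\ell$ contains an element of degree $\ell$.

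Now suppose that a subbimodule contains an element of degree $k\ge1$. Since $Q$ is simple, it contains one of the form $u=t^k+at^{k-1}+\cdots$. Then
\[
uq-qu=(k\delta(q)+[a,q])\,t^{k-1}+\cdots,
\]
and this has degree $k-1$ for some $q$, as $\delta$ is not inner. By induction the subbimodule has length at least $k+1$. For $k=\ell$ this is a contradiction.
\end{proof}

\begin{prp}\label{prp:reduction}
Let $B$ be an irreducible HC $(\g g,\g s)$-bimodule with left annihilator $I$ and thin right annihilator $J$.
\begin{itemize}
\item[(i)] Up to parity, $B$ is determined by $I$ and $J$.
\item[(ii)] If $M$ is an irreducible $\g s$-module with annihilator $J$, then $B\otimes_UM$ has a unique irreducible quotient $X(B,M)$. Its endomorphism superalgebra is isomorphic to that of the bimodule $B$.
\item[(iii)] The map $M\mapsto X(B,M)$ is a bijection onto the irreducible $\g g$-modules with annihilator $I$.
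\end{itemize}
\end{prp}

\begin{proof}
Let $B'$ be irreducible with the same annihilators, and let $H=\Hom_\cA(B,B')$. Let $D\subseteq H$ be the space of bimodule maps. By Lemmas~\ref{lem:dual} and~\ref{lem:split},
\[
0\ne H\subseteq H_Q=Z\otimes Q,
\]
where $Z$ is the centralizer of $Q$ in $H_Q$. Clearly $D\subseteq Z$. We claim that $D=Z$.

For $z\in Z$, the set $\{a\in A:az\in H\}$ is a nonzero ideal, so it contains $\g a$. Since $B=B\g a$, we may try to define $\tilde z:B\to B'$ by
\[
\textstyle\sum b_ia_i\longmapsto\sum b_i(a_iz)\qquad(b_i\in B,\ a_i\in\g a).
\]
If $\sum b_ia_i=0$, then for $a\in\g a$ we have $(\sum b_i(a_iz))a=(\sum b_ia_i)(az)=0$. No nonzero element of $B'$ is killed by $\g a$, so $\tilde z$ is well defined. It is a bimodule map, and $a\tilde z=az$ for all $a\in\g a$. Hence $z=\tilde z\in D$, as claimed. In particular $D\ne0$, which proves (i).

Now take $B'=B$, so that $H$ is a superalgebra and $D$ is $\C$ or $\mathrm Q(1)$. The bimodule $H/(D\otimes A)$ has zero localization. Hence $\g aH\subseteq D\otimes A$. Set $C:=\g aB^*$. Then $CB\subseteq\g aH$, so
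\[
\begin{pmatrix}\cA&B\\ C&D\otimes A\end{pmatrix}
\]
is a superalgebra.

The ideal $BC=BB^*$ is nonzero. Every nonzero ideal $K$ of $\cA$ contains $KBC=BC$. So the irreducible $\cA$-modules not killed by $BC$ are the faithful ones.

Next, $CB\ne0$ because $BCB=B$, and $CB=\g aCB\subseteq D\otimes\g a$. The ideals of $D\otimes A$ come from ideals of $A$, so $CB=D\otimes\g a$. The irreducible $D\otimes A$-modules not killed by $CB$ are thus the $D\otimes M$ with $\Ann M=J$. Their endomorphism superalgebra is isomorphic to $D$. Lemma~\ref{lem:Morita} now gives (ii) and (iii).
\end{proof}

\section{Computing $\ET(X)$ from a highest weight}\label{sec:main}

From now on $\g t$ is the complexification of a maximally split Cartan subalgebra of $\g s^\R$. The roots that vanish on its split part are then compact. Choose the positive system so that $\tau$ permutes the remaining positive roots. As in \cite[Sec.~7]{SSS}, let $\gamma_1,\dots,\gamma_N$ be Kostant's cascade in this compact root system, and set
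\[
h:=\gamma_1^\vee+\dots+\gamma_N^\vee .
\]
The subgroups $\mathrm{SU}(2)\to S^\tau$ attached to the $\gamma_i$ commute. Let $w$ be the product of their elements $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It represents the longest element for the compact root system, and
\[
\tau(w)=w,\qquad w^2=\exp(\pi ih).
\]
Thus $\tau_*:=\Ad_w\circ\tau$ preserves $\g t$ and the positive system, and fixes $h$.

Let $\g t_*$ be the real span of the $\tau_*$-fixed cocharacters of $T$, and let $\g l$ be its centralizer in $\g g$. Fix a strictly dominant $\xi\in\g t_*$ with centralizer $\g l$. The algebra $\g l_\ev$ lies in the sum of $\g t$ and the radical of $\g g_\ev$, so it is solvable. Since $h\in\g t_*$, the map $\tau_*$ restricts to an involution of $\g l$. For a weight $\nu$ of $\g l_\ev$ or $\g t$ we write $\bar\nu:=\overline{\nu\circ\tau_*}$, and we call $\nu$ \emph{real} if $\bar\nu=\nu$.

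Let $\mu$ be regular dominant, and let $J\supseteq\Ann\Delta(\mu)$ be primitive. Let $B$ be an irreducible HC $(\g g,\g s)$-bimodule with right annihilator $J$. By (F3), $B\otimes_U\Delta(\mu)$ is an irreducible $\g g$-module lying in category $\mathcal O$ for $\g s$. By the usual highest weight argument, its top $\xi$-eigenspace is a finite dimensional irreducible $\g l$-module $V(\nu)$. This eigenspace determines the module and has the same endomorphisms. We write
\[
B=B(\nu),\qquad B\otimes_U\Delta(\mu)=L(\nu),
\]
and we let $P_J$ be the set of weights $\nu$ that arise. The space $\g t_*$ acts on $V(\nu)$ by $\nu$, so $(\nu-\mu)(h)\in\Z$. Let $r(\nu)$ be the rank of $f_\nu$ on $\g l_\od$, and set $\beta(\nu):=\ET(B(\nu))$.

\begin{prp}\label{prp:beta}
Suppose that $\mu$ is real. Then $\overline{B(\nu)}\cong B(\bar\nu)$ up to parity, and
\[
\beta(\nu)=
\begin{cases}
r(\nu)_\C&\text{if }\bar\nu\ne\nu,\\
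\big(q-p+4(\nu-\mu)(h)\big)_\R&\text{if }\bar\nu=\nu,
\end{cases}
\]
where $(p,q)$ is the signature of $f_\nu$ on the $\tau_*$-fixed part of $\g l_\od$.
\end{prp}

\begin{proof}
Since $\mu$ is real, $\psi(uv_\mu):=\tau_*(u)v_\mu$ defines an antilinear map of $\Delta(\mu)$. In particular $\Ann\Delta(\mu)$ is $\tau$-stable, and $\overline{B(\nu)}=B(\nu')$ for some $\nu'$.

Let $\phi:B(\nu)\to B(\nu')$ be a $\tau$-map. Let $\phi_*$ be $\phi$ followed by the adjoint action of $w$. Then $\phi_*$ is $\tau_*$-semilinear on both sides. So $\phi_*\otimes\psi$ is a $\tau_*$-semilinear bijection $L(\nu)\to L(\nu')$. Since $\tau_*(\xi)=\xi$, it restricts to a $\tau_*$-map $V(\nu)\to V(\nu')$ of the same parity as $\phi$. Hence $\nu'=\bar\nu$ by Proposition~\ref{prp:solv}.

Now suppose $\bar\nu=\nu$. Then $\phi_*^2$ is $c(\phi)$ times the adjoint action of $w\tau(w)=\exp(\pi ih)$, while $\psi^2(uv_\mu)=(\Ad_{\exp(\pi ih)}u)v_\mu$. So $(\phi_*\otimes\psi)^2$ acts on the weight space $\mu+\gamma$ by $(-1)^{\gamma(h)}c(\phi)$. On $V(\nu)$ this scalar is $(-1)^{(\nu-\mu)(h)}c(\phi)$. As $B(\nu)$ and $V(\nu)$ have the same endomorphisms, the table in Section~\ref{sec:cat} and Proposition~\ref{prp:solv} give the formula.
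\end{proof}

For thin $J$, set $X(\nu,M):=X(B(\nu),M)$.

\begin{thm}\label{thm:main}
Let $\g g^\R$ be any finite dimensional real Lie superalgebra. Let $\mu$ be regular dominant, and let $J\supseteq\Ann\Delta(\mu)$ be a thin primitive ideal.
\begin{itemize}
\item[(i)] The modules $X(\nu,M)$, for $\nu\in P_J$ and $M$ irreducible with annihilator $J$, list the irreducible $\g g$-modules of type $J$ up to parity, without repetition. We have $\Ann X(\nu,M)=\Ann L(\nu)$. If $X(\nu,M)$ is not self-conjugate, for instance if $\tau(J)\not\sim J$, then its endotype is $r(\nu)_\C$.
\item[(ii)] If $\tau(J)=J$, then
\[
\ET(X(\nu,M))=\beta(\nu)\bullet\ET(M).
\]
\item[(iii)] If moreover $\mu$ is real, then $\beta(\nu)$ is given by Proposition~\ref{prp:beta}. The irreducible real $\g g^\R$-modules of type $J$ are classified, up to parity, by the orbits of $(\nu,M)\mapsto(\bar\nu,\overline M)$.
\end{itemize}
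\end{thm}

\begin{proof}
Part (i) follows from Propositions~\ref{prp:types} and~\ref{prp:reduction}, since a conjugate of a module of type $J$ has type $\tau(J)$.

For (ii), set $B:=B(\nu)$ and $X:=X(B,M)$. The conjugate of $X$ is $X(\overline B,\overline M)$. By (i), $X$ is self-conjugate exactly when both $B$ and $M$ are. If one of them is not, then both sides of (ii) equal $r(\nu)_\C$.

Otherwise let $\phi$ and $\psi$ be $\tau$-maps of $B$ and $M$. The bijection $\phi\otimes\psi$ of $B\otimes_UM$ preserves the unique maximal submodule. It induces a $\tau$-map of $X$ with the parity of $\phi$ and with square $c(\phi)c(\psi)$. Since $X$ and $B$ have the same endomorphisms, all parities of $\tau$-maps of $X$ arise in this way. So $\ET(X)$ is $\ET(B)$ if $c(\psi)>0$, and $\ET(B)\bullet4_\R$ if $c(\psi)<0$. This proves (ii). Part (iii) follows from Proposition~\ref{prp:beta}.
\end{proof}

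\section{Families of modules of thin type}

We now show when Theorem~\ref{thm:main} applies. In cases (i)--(iv) below we make the standard choice of $S$.

\begin{thm}\label{thm:range}
Let $X$ be an $\g s$-finite irreducible $\g g$-module. Assume one of the following.
\begin{itemize}
\item[(i)] $\dim X<\infty$.
\item[(ii)] $X$ is integral, and $U/\Ann_UX$ has Gelfand--Kirillov dimension $\dim\g s-\dim\g t$.
\item[(iii)] $X$ is integral, and $\g s^\R$ is a sum of algebras $\g{sl}_n(\R)$, $\g{sl}_n(\C)$, $\g{sl}_n(\qH)$.
\item[(iv)] $\g s^\R=\bigoplus\g{su}(p_i,q_i)$, and $X$ is an $\g s$-module quotient of $E\otimes M$. Here $E$ is finite dimensional, and $M$ is an irreducible Harish-Chandra module of $\prod\mathrm U(p_i,q_i)$ with trivial infinitesimal character.
\item[(v)] $S^\tau$ is a product of groups $\mathrm{GL}_n(\C)$.
\item[(vi)] $S^\tau$ is a product of groups $\mathrm{GL}_n(\R)$, $\mathrm{GL}_n(\C)$, $\mathrm{GL}_n(\qH)$.
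\end{itemize}
Then $X$ has a thin type $J\supseteq\Ann\Delta(\mu)$ with $\mu$ regular dominant. If $X$ is self-conjugate, we can choose $J$ with $\tau(J)=J$, and in cases {\rm(i)--(v)} also with $\mu$ real.
\end{thm}

\begin{proof}
In cases (i)--(iv), Proposition~\ref{prp:types}(iii) lets us take $\mu=0$, which is real.

In (i), take $J=\g sU$ and regard $X$ as a bimodule with trivial right action. In (ii), the type must be $J=\Ann\Delta(0)$, by (F1) and (F2). Both ideals are $\tau$-stable. Both are thin by (F3), since each is the annihilator of only one irreducible highest weight module with integral weights.

For the other cases we recall Joseph's results \cite[Ch.~5, 7]{Ja}. Let $\mu$ be regular dominant for $\g{gl}_n$, with integral Weyl group $W_\mu$. The primitive ideals containing $\Ann\Delta(\mu)$ are $J_y:=\Ann L_{\g s}(y\cdot\mu)$ for $y\in W_\mu$. They are classified by one standard tableau for each class $c\in\C/\Z$. This is the Robinson--Schensted tableau of the subsequence of $y(\mu+\rho)$ lying in $c$. The bimodule corresponding to $L_{\g s}(y\cdot\mu)$ under (F3) has annihilators $J_y$ and $J_{y^{-1}}$.

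In each of the cases (iii)--(vi), the condition $y\cdot\mu-\mu\in\Lambda$ forces $y\in W_\mu$. So these are all the irreducible HC bimodules with this infinitesimal character on both sides. By the Robinson--Schensted bijection, every $J_y$ is thin, and $J_y\sim J_{y'}$ exactly when their tableaux have the same shapes.

Now let $X$ be self-conjugate, so that its cell is $\tau$-stable. The maps $\tau$ and $\tau_*$ act in the same way on ideals, and $\tau_*$ sends $\Ann L_{\g s}(\lambda)$ to $\Ann L_{\g s}(\bar\lambda)$. Cells of a direct sum are products of cells, so we treat one factor at a time.

For a complex factor, $\tau$ interchanges two summands of $\g s$. We choose any member of the cell with regular infinitesimal character on the first summand, and its conjugate on the second. Then $\mu$ is real.

For a real or quaternionic factor, $\tau_*$ conjugates the coordinates. In (iii) it therefore fixes every $J_y$. In (vi), the multiset of classes of the coordinates is stable under conjugation. So we can choose $\mu$ such that the coordinates of $\mu+\rho$ form a set stable under conjugation. Then $\tau$ interchanges the tableaux of $c$ and $\bar c$. These have the same shape, and we choose them equal.

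It remains to treat (iv). Here $\tau$ sends $J_y$ to $J_{w_0yw_0}$, with $w_0$ the longest permutation. So it acts on tableaux by evacuation. A shape has a self-evacuating tableau exactly when its $2$-core has at most one box \cite[Sec.~3]{St}.

Since $X$ is a quotient of $E\otimes M$ and $M$ embeds in $E^*\otimes X$, these modules have the same associated variety. For each unitary factor, it is the closure of a single nilpotent orbit of the complexified maximal compact subgroup \cite{BV}. This orbit is described by a signed Young diagram, whose shape is that of the cell.

Conjugation reverses the rows of the signed diagram. It thus changes the initial sign of precisely the rows of even length. Since $X$ is self-conjugate, each even row length occurs an even number of times. Colour the shape as a chessboard. Equal adjacent rows cancel, and the odd rows contribute $+1,-1,+1,\dots$ to the excess of the corner colour. So this excess is $0$ or $1$. The $2$-core is a staircase with the same excess, hence has at most one box.
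\end{proof}

\begin{rmk}
In case (i), $M$ is trivial and $X=L(\nu)$. So Proposition~\ref{prp:beta} with $\mu=0$ gives the endotype of every finite dimensional irreducible module of every real Lie superalgebra.
\end{rmk}

\section{Computing $\ET(X)$ when $\g g=\g q(n)$}

Let $\g g=\g q(n)$ and $S=\mathrm{GL}_n$. We write $x'$ for the odd copy of a matrix $x$, so that $[x',y']=xy+yx$. Let $\sigma$ be entrywise conjugation. We consider two real forms. The first has $\tau=\sigma$, and we set $\varepsilon=0$. The second has $\tau=\Ad_{w^{-1}}\circ\sigma$, where $n$ is even and $w$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and we set $\varepsilon=1$. Their even parts are $\g{gl}_n(\R)$ and $\g{gl}_{n/2}(\qH)$.

In both cases $\tau_*=\sigma$, and the label $\nu$ is the usual highest weight $\lambda\in\C^n$. By Theorem~\ref{thm:range}(vi) and its proof, every irreducible $\g g$-module has a thin type, and every $\tau$-stable cell contains a $\tau$-stable $J$ with regular infinitesimal character. For such $J$ we may take
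\begin{equation}\label{eq:mu}
\mu+\rho=(z_1,\bar z_1,\dots,z_k,\bar z_k,s_1,\dots,s_l),\qquad \mathrm{Im}\,z_j>0,\quad s_i\in\R,
\end{equation}
with the entries in each class modulo $\Z$ in decreasing order. The following theorem, together with Theorem~\ref{thm:main}(i), therefore covers all irreducible modules.

\begin{thm}\label{thm:Q}
Let $J$ be $\tau$-stable, with $\mu$ as in \eqref{eq:mu}, and let $\lambda\in P_J$. Then $\ET(X(\lambda,M))=\beta(\lambda)\bullet\ET(M)$, where $\beta(\lambda)$ is as follows. Suppose that each pair $(a,b)=(\lambda_{2j-1},\lambda_{2j})$, $j\le k$, satisfies
\begin{equation}\label{eq:cond}
b=\bar a\ \text{ and }\ \re a\ne0,\qquad\text{or}\qquad b=-a\ \text{ and }\ \re a=-\tfrac12 .
\end{equation}
Then
\[
\beta(\lambda)=\Big(4\varepsilon\sum_i(\lambda_i-\mu_i)-\sum_i\sgn\re\lambda_i\Big)_\R .
\]
Otherwise $\beta(\lambda)=r_\C$, where $r$ is the number of nonzero $\lambda_i$.
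\end{thm}

We begin with $\g q(2)$. For $\kappa\notin\Z$, let $\Delta_\kappa$ be the Verma module of $\g{sl}_2$ with highest weight $\kappa-1$, and let $U_\kappa:=U(\g{sl}_2)/\Ann\Delta_\kappa$. The module $\Delta_\kappa$ is irreducible, and $U_\kappa$ is a simple algebra that depends only on $\kappa^2$.

\begin{lem}\label{lem:q2}
Suppose that $c:=a+b$ is real and $a-b$ is not. Set $\kappa:=a-b$ if $c\ne0$, and $\kappa:=a-b+1$ if $c=0$. Then $U(\g q(2))$ acts on $L(a,b)$ through a surjection onto $\Cl\otimes U_\kappa$, where $\Cl$ is a Clifford algebra of even rank. Moreover $L(a,b)=V\otimes\Delta_\kappa$ with $V$ irreducible over $\Cl$, and $\g{sl}_2$ acts diagonally.

The kernel is $\sigma$-stable exactly when $\kappa\in i\R$, that is, when \eqref{eq:cond} holds. In that case the surjection is defined over $\R$, and $\Cl$ has signature $(3,1)$, $(1,1)$ or $(1,3)$ according as $c>0$, $c=0$ or $c<0$.
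\end{lem}

\begin{proof}
Write $\mathbf 1$ for the identity matrix, and work in $U(\g q(2))/(\mathbf 1-c)$.

Suppose $c=0$. Let $\Cl$ be generated by odd elements $\zeta,\partial$ with $\zeta^2=\partial^2=0$ and $[\partial,\zeta]=1$. The assignments
\[
\mathbf 1'\mapsto\zeta,\qquad x\mapsto x,\qquad x'\mapsto2\partial x\qquad(x\in\g{sl}_2)
\]
define a homomorphism to $\Cl\otimes U_\kappa$. It is surjective because $U_\kappa$ is simple. So $V\otimes\Delta_\kappa$ is irreducible, and its highest weight is $(a,b)$.

Suppose $c\ne0$. For $x,y\in\g{sl}_2$ we have $[x',y']=c\tr(xy)$. These elements generate a Clifford algebra $\Cl_3$, of signature $(2,1)$ if $c>0$ and $(1,2)$ if $c<0$. Let $x_i$ and $x^i$ be dual bases of $\g{sl}_2$ for the trace form, and set
\[
\gamma(y):=\frac1{2c}\sum_i[y,x_i]'(x^i)',\qquad \hat y:=y-\gamma(y).
\]
Then $[\gamma(y),x']=[y,x]'$. So the $\hat y$ span a copy of $\g{sl}_2$ that commutes with $\Cl_3$. Kostant's cubic Dirac element \cite{Ko2},
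\[
\mathcal D:=\frac2c\sum_i\hat x_i(x^i)'+\frac2{3c}\sum_i\gamma(x_i)(x^i)',
\]
is real and $\g{sl}_2$-invariant, and satisfies $[\mathcal D,y']=2y=[\mathbf 1',y']$. Hence $\Theta:=\mathbf 1'-\mathcal D$ anticommutes with the $y'$ and commutes with the $\hat y$. The elements $y'$, $\hat y$ and $\Theta$ generate the algebra, so $\Theta^2$ is central.

Let $x_0:=\mathrm{diag}(1,-1)$. On the highest weight space, $\mathcal D$ acts as $ux_0'$ for some scalar $u$, by the PBW theorem. The relation $[\Theta,x_0']=0$ gives $u=(a-b)/c$. Therefore
\[
\Theta^2=c-\frac{(a-b)^2}{c}=\frac{4ab}{c}\neq0 .
\]
So $\Cl_3$ and $\Theta$ generate a Clifford algebra $\Cl$ of rank $4$. It follows that $L(a,b)=V\otimes N$, with $N$ irreducible over the $\hat y$. On the highest weight space, $\gamma(x_0)$ acts by $1$ and $\gamma$ of the positive root vector acts by $0$. Thus $N=\Delta_\kappa$. If $\kappa\in i\R$, then $b=\bar a$, and $\Theta^2$ has the sign of $c$.

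In both cases a real Casimir element acts by $\kappa^2$. So the kernel can be $\sigma$-stable only if $\kappa\in i\R$. Conversely, if $\kappa\in i\R$, then the homomorphisms above are defined over $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By Theorem~\ref{thm:main}(ii), we need only compute the endotype of $B:=B(\lambda)$. If $\varepsilon=1$, composing a $\tau$-map of $B$ with $w$ gives a $\sigma$-map. This multiplies its square by the action of $w^2=-1\in S$, which is $(-1)^{\sum(\lambda_i-\mu_i)}$. So we may assume that $\tau=\sigma$.

Let $\g m:=\g q(2)^k\oplus\g q(1)^l$ be the centralizer of a dominant real diagonal matrix $\eta$. Let $\g m_\ev\oplus\g v$ be the corresponding parabolic subalgebra of $\g s$. Let $\Delta'$ be the Verma module of $\g m_\ev$ with highest weight $\mu$, and set $A':=U(\g m_\ev)/\Ann\Delta'$. By \eqref{eq:mu}, $\Ann\Delta'$ is $\sigma$-stable, and $A'\cong\bigotimes_jU_{z_j-\bar z_j}$. Consider
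\[
Y:=B\otimes_{U(\g m_\ev\oplus\g v)}A',\qquad\text{so that}\qquad Y\otimes_{A'}\Delta'=L(\lambda).
\]
The $\ad\eta$-eigenspaces of $Y$ are HC $(\g m,\g m_\ev)$-bimodules, because $B$ is a quotient of some $E\otimes U$. By (F3) for $\g m_\ev$, the top eigenspace $B'$ corresponds to the top $\eta$-eigenspace $L_{\g m}(\lambda)$ of $L(\lambda)$. So $B'$ is irreducible, determines $B$, and has the same endomorphisms. The construction commutes with $\sigma$. Hence $\ET(B)=\ET(B')$.

Since $\lambda\in\mu+\Z^n$, Lemma~\ref{lem:q2} applies to each block $\g q(2)$, with $\kappa\in z_j-\bar z_j+\Z$. The remaining $\lambda_i$ are real. If \eqref{eq:cond} fails for some block, then the left annihilator of $B'$ is not $\sigma$-stable, and $\beta(\lambda)=r_\C$.

Otherwise each $\kappa$ is purely imaginary, and so equals $z_j-\bar z_j$. A block $\g q(1)$ acts through a Clifford algebra of signature $(1,0)$, $(0,0)$ or $(0,1)$, according to the sign of $\lambda_i$. Taking the tensor product over all blocks gives a surjection $U(\g m)\to\Cl\otimes A'$ defined over $\R$. The signature $(p,q)$ of $\Cl$ satisfies
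\[
p-q=\sum_i\sgn\re\lambda_i .
\]
If $V$ is the irreducible $\Cl$-module, then $V\otimes\Delta'=L_{\g m}(\lambda)$. By (F3), $B'\cong V\otimes A'$. The bimodule $A'$ has the $\sigma$-map $\sigma$, of square $1$. So $\ET(B')=\ET(V)=(q-p)_\R$.
\end{proof}

\section{Examples}

\begin{ex}
Let $\g g^\R=\g u(1|1)$, with the first involution for this algebra in \cite[Sec.~9]{SSS}. Then $\g s=0$ and $\g l=\g g$. The real weights are $\nu=(is,it)$ with $s,t\in\R$, and $f_\nu$ is $s+t$ times a positive definite form in two variables. So the endotype is $6_\R$, $0_\R$ or $2_\R$ according as $s+t$ is positive, zero or negative. This agrees with \cite{SSS}.
\end{ex}

\begin{ex}
Let $\g g^\R=\g q(2,\R)$ and $\lambda=(a,\bar a)$, with $\mathrm{Im}\,a>0$ and $\re a\neq0$. Take $\mu=(a,\bar a+1)$ and $J=\Ann\Delta(\mu)$. Let $M$ be the unique irreducible module with annihilator $J$ and a nonzero $\g{so}(2)$-fixed vector. It is self-conjugate by uniqueness, and $\ET(M)=0_\R$ because its fixed space is a line. By Theorem~\ref{thm:Q}, the Harish-Chandra module $X(\lambda,M)$ has endotype $6_\R$ if $\re a>0$, and $2_\R$ if $\re a<0$. It has no highest weight vector.
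\end{ex}

\begin{ex}\label{ex:osp}
Let $\g g^\R=\g{osp}(1|2,\R)$. Here $\g l=\g t$ and $h=0$. So Theorems~\ref{thm:main} and~\ref{thm:range} give $\ET(X(\nu,M))=\ET(M)$ for every integral irreducible module.

Now consider the Weyl algebra $\mathcal W=\C[x,\partial]$, with $x$ and $\partial$ odd and real. It is a simple quotient of $U(\g g)$, so all its irreducible modules have the same annihilator in $U(\g g)$. We have $\mathcal W_\ev=U/J$, where $J$ is $\tau$-stable with real regular infinitesimal character. But $J$ is not thin, because of the bimodule $\mathcal W_\od$.

The module $\C[x]$ has endotype $0_\R$. Next let $X_\pm:=\mathcal W/\mathcal W(x^2\mp1)$. As an ungraded module, $X_\pm$ is the sum of the delta function modules at the two roots of $x^2=\pm1$. These are irreducible, nonisomorphic, and interchanged by the parity automorphism. So $X_\pm$ is irreducible as a graded module. It is defined over $\R$, and right multiplication by $x$ is a real odd endomorphism with square $\pm1$. Hence
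\[
\ET(X_+)=7_\R,\qquad\ET(X_-)=1_\R .
\]
The endotype of an $\g s$-module is $0_\R$, $4_\R$ or $0_\C$. A formula of the form \eqref{eq:intro}, with first factor depending only on the annihilator, would therefore force the three indices $0,7,1$ to have the same parity. So the thinness hypothesis in Theorem~\ref{thm:main} cannot be dropped.
\end{ex}

\end{document}
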